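\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Suno}{{\mathbb S}^1}
\newcommand{\A}{\mathcal A}
\newcommand{\Abar}{\overline{\mathcal A}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\curl}{\operatorname{curl}}

\title{A short proof of the formula for the strict $BV$-relaxed area
of circle-valued maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om\subset\R^2$ be bounded and open, and let $u\in W^{1,1}(\Om;\Suno)$
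have a distributional Jacobian of finite total variation. Bellettini, Carano
and Scala showed that the area of the graph of $u$, relaxed in the strict
$BV$-convergence, equals
$\int_\Om\sqrt{1+|\nabla u|^2}\,dx+|\Det\nabla u|(\Om)$. We give a short and
self-contained proof. The lower bound comes from applying the semicontinuity
of the total variation to one auxiliary sequence, and the upper bound from
multiplying $u$ by a phase factor and a cut-off. We also recover their formula
for symmetric junction maps.
\end{abstract}

\noindent{\bf AMS (MOS) 2020 subject classification:} 49J45, 49Q05, 49Q15,
46E35.

\section{Introduction}\label{sec:intro}

Throughout the paper $\Om\subset\R^2$ is a bounded open set, on which no
regularity or connectedness is assumed. The graph of a locally Lipschitz map
$v:\Om\to\R^2$ has area
\[
\A(v;\Om):=\int_\Om\sqrt{1+|\nabla v|^2+(\det\nabla v)^2}\,dx,
\]
where $|\cdot|$ is the Frobenius norm. To give a meaning to the area of
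singular maps one relaxes this functional, and the outcome depends on the
convergence chosen. The $L^1$-relaxation is nonlocal \cite{AD}, and its
computation is hard already for the vortex map $u_V(x)=x/|x|$ \cite{BES} and
for the symmetric triple junction map \cite{BP,S}.

Bellettini, Carano and Scala \cite{BCS} considered instead the strict
convergence: $v_k\to u$ \emph{strictly} in $BV(\Om;\R^2)$ if $v_k\to u$ in
$L^1$ and $|Dv_k|(\Om)\to|Du|(\Om)$. The associated functional is
\[
\Abar_{BV}(u;\Om):=\inf\Big\{\liminf_{k\to\infty}\A(v_k;\Om):\
v_k\in C^1(\Om;\R^2)\cap BV(\Om;\R^2),\ v_k\to u\text{ strictly}\Big\}.
\]
Our purpose is to give a simple proof of their main result
\cite[Theorem 1.2]{BCS}, in which $\Det\nabla u$ denotes the distributional
Jacobian (see Section \ref{sec:jac}).

\begin{Theorem}\label{teo:main}
Let $u\in W^{1,1}(\Om;\Suno)$. Then $\Abar_{BV}(u;\Om)<+\infty$ if and only if
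$\Det\nabla u$ is a Radon measure with finite total variation. In this case
$\Det\nabla u=\pi\sum_{m=1}^Nd_m\delta_{x_m}$, with $N\ge0$, distinct points
$x_m\in\Om$ and $d_m\in\Z\setminus\{0\}$, and
\begin{equation}\label{eq:main}
\Abar_{BV}(u;\Om)=\int_\Om\sqrt{1+|\nabla u|^2}\,dx+|\Det\nabla u|(\Om)
=\int_\Om\sqrt{1+|\nabla u|^2}\,dx+\pi\sum_{m=1}^N|d_m|.
\end{equation}
\end{Theorem}

The ``only if'' part, which on a disc can be found in \cite{CM}, requires no
extra work. The formula for vortex-type maps \cite[Theorem 1.1]{BCS} is a
special case.

\begin{Corollary}\label{cor:vortex}
Let $\ell>0$, let $\varphi:\Suno\to\Suno$ be Lipschitz, and set
$w(x):=\varphi(x/|x|)$. Then
\[
\Abar_{BV}(w;B_\ell)=\int_{B_\ell}\sqrt{1+|\nabla w|^2}\,dx+\pi|\deg\varphi|.
\]
\end{Corollary}

We know of two earlier proofs of \eqref{eq:main}. In \cite{BCS} the lower bound
is obtained by passing the strict convergence to circles through Reshetnyak's
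continuity theorem, upgrading it there to uniform convergence, interpolating on
annuli, and using degree theory together with a semicontinuity theorem of
\cite{AD}. The upper bound combines a density theorem for $\Suno$-valued maps
with homotopies on small annuli. Carano and Mucci \cite{CM} prove the formula
on balls of any dimension, a case we do not treat. Their lower bound uses the
Federer--Fleming theorem and the uniqueness of the limit Cartesian current
\cite{Mu}, which builds on the minimal liftings of Jerrard and Jung \cite{JJ}.
Their upper bound uses Bethuel's density theorem and a dipole construction. The
recent paper \cite{MS} takes the formula as an input and extends it to other
polyconvex energies.

As in \cite{CM}, we get the lower bound by identifying the limit of the minors
of $\nabla v_k$. That the Jacobian is continuous along bounded, strictly
converging sequences is known, even for $BV$ limits, as a consequence of
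\cite{JJ}; see \cite{DSV}. However, the theorem of \cite{JJ} is itself
substantial: its streamlined proof in \cite{RS} goes through compactness and
disintegration of measures on $\Om\times\R^2$. The point of this note is that
for a Sobolev limit none of this is needed. The semicontinuity of the total
variation, applied to
\[
u+\frac{v_k-u}{1+|v_k-u|},
\]
shows in a few lines that $\int_\Om|v_k-u||\nabla v_k|\,dx\to0$ if $v_k$ and $u$
are uniformly bounded (Lemma \ref{lem:key}). This is exactly the quantity that
controls $\Det\nabla v_k-\Det\nabla u$ in an estimate of Brezis and Nguyen
\cite{BN}. Truncating $v_k-u$ is a familiar device in semicontinuity proofs
(see for instance \cite{FM}), but we have not seen it put to this use.

For the upper bound we take $v=\rho\,e^{i\psi}u$, where the small phase $\psi$
makes the map smooth away from the points $x_m$ and $\rho$ is a radial cut-off
around them. The ingredients are classical: dividing out the vortices and
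lifting \cite{De,BMP,BM}, the partition of unity argument of Meyers and Serrin
\cite{MeSe}, and the radial filling of a vortex \cite{BCS,CM}. Since the cut-off
acts on the map itself, no homotopy to a model vortex is required. We prove the
two known facts on $\Suno$-valued maps that we use (Lemmas \ref{lem:atoms} and
\ref{lem:smooth}), so the whole argument rests on textbook properties of
measures and Sobolev functions.

Theorem \ref{teo:main} is proved in Sections \ref{sec:prel} and
\ref{sec:proof}. Section \ref{sec:junction}, which is not needed for it, treats
the remaining area formula of \cite{BCS} (Theorem 1.3 and Corollary 5.3 there);
see \cite{BCS2,Ca} for more general junctions.

\begin{Theorem}\label{teo:junction}
Let $n\geq3$, and let $\alpha_1,\dots,\alpha_n$ be the consecutive vertices of a
regular polygon $Q$ of side $L$ inscribed in $\Suno$. Let $u:B_\ell\to\Suno$
equal $\alpha_m$ on the sector $\{2\pi(m-1)/n<\theta<2\pi m/n\}$, for
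$m=1,\dots,n$. Then
\[
\Abar_{BV}(u;B_\ell)=\pi\ell^2+nL\ell+|Q|.
\]
\end{Theorem}

\section{Preliminaries}\label{sec:prel}

We identify $\R^2$ with $\mathbb C$, and write $a\wedge b:=a_1b_2-a_2b_1$ and
$a^\perp:=(-a_2,a_1)$. The open disc of centre $a$ and radius $r$ is $B_r(a)$,
and $B_r:=B_r(0)$. We repeatedly use the lower semicontinuity of the total
variation on open sets with respect to convergence in the sense of
distributions.

\subsection{Two facts on strict convergence}

The next lemma is the core of the lower bound.

\begin{Lemma}[\textbf{The gradient stays where $v_k$ is close to $u$}]
\label{lem:key}
Let $u,v_k\in W^{1,1}(\Om;\R^2)$, with $v_k\to u$ strictly. Then
\[
\lim_{k\to\infty}\int_\Om\frac{|v_k-u|}{1+|v_k-u|}\,|\nabla v_k|\,dx=0.
\]
\end{Lemma}

\begin{proof}
The map $T(y):=y/(1+|y|)$ is of class $C^1$ on $\R^2$, and $DT(y)$ is symmetric
with eigenvalues $(1+|y|)^{-1}$ and $(1+|y|)^{-2}$. The maps $z_k:=u+T(v_k-u)$
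converge to $u$ in $L^1$, and
\[
\nabla z_k=DT(v_k-u)\,\nabla v_k+\big(I-DT(v_k-u)\big)\nabla u.
\]
Since $DT(v_k-u)\to I$ boundedly and in measure, the last term tends to $0$ in
$L^1$ by dominated convergence. Therefore
\[
\int_\Om|\nabla u|\,dx\le\liminf_{k\to\infty}\int_\Om|\nabla z_k|\,dx
\le\liminf_{k\to\infty}\int_\Om\frac{|\nabla v_k|}{1+|v_k-u|}\,dx.
\]
Subtract this from $\int_\Om|\nabla u|\,dx=\lim_k\int_\Om|\nabla v_k|\,dx$.
\end{proof}

The following reduction to bounded sequences is standard (compare \cite{AD}).

\begin{Lemma}[\textbf{Projection onto the disc}]\label{lem:proj}
Let $v_k\in C^1(\Om;\R^2)\cap BV(\Om;\R^2)$ converge strictly to
$u\in BV(\Om;\Suno)$. Then the maps $w_k:=v_k/\max\{1,|v_k|\}$ are locally
Lipschitz, converge strictly to $u$, and satisfy
\[
|w_k|\le1,\qquad|\nabla w_k|\le|\nabla v_k|,\qquad
|\det\nabla w_k|\le|\det\nabla v_k|\qquad\text{a.e. in }\Om.
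\]
\end{Lemma}

\begin{proof}
The map $y\mapsto y/\max\{1,|y|\}$ is $1$-Lipschitz and fixes $\Suno$. Hence
$|w_k-u|\le|v_k-u|$ and $|\nabla w_k|\le|\nabla v_k|$, and strict convergence
follows by semicontinuity. Finally, $\nabla w_k=\nabla v_k$ a.e. on
$\{|v_k|\le1\}$, while $\det\nabla w_k=0$ on the open set $\{|v_k|>1\}$, where
$|w_k|=1$.
\end{proof}

\subsection{The distributional Jacobian}\label{sec:jac}

For $v\in W^{1,1}(\Om;\R^2)\cap L^\infty(\Om;\R^2)$ set
$j(v):=v\wedge\nabla v=v_1\nabla v_2-v_2\nabla v_1$ and
$\Det\nabla v:=\frac12\curl j(v)$, that is,
\begin{equation}\label{eq:Det}
\langle\Det\nabla v,\xi\rangle=\frac12\int_\Om j(v)\wedge\nabla\xi\,dx
\qquad\forall\xi\in C^\infty_c(\Om).
\end{equation}
If $v$ is locally Lipschitz, then $\Det\nabla v=\det\nabla v$. For two maps
$u,v$ in $W^{1,1}\cap L^\infty$ the product rule gives
\[
j(v)-j(u)=(v-u)\wedge\nabla(v+u)+\nabla(u\wedge v).
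\]
Gradients have zero curl, so we obtain the estimate of \cite{BN} in the form
\begin{equation}\label{eq:BN}
|\langle\Det\nabla v-\Det\nabla u,\xi\rangle|\le
\frac12\|\nabla\xi\|_\infty\int_\Om|v-u|\,\big(|\nabla v|+|\nabla u|\big)\,dx.
\end{equation}
Let $(r,\theta)$ be polar coordinates centred at $a$, with $B_R(a)\subset\Om$,
and let $\xi\in C_c^\infty(B_R(a))$. If $v$ does not depend on $r$, or $\xi$
does not depend on $\theta$, then \eqref{eq:Det} becomes
\begin{equation}\label{eq:polar}
\langle\Det\nabla v,\xi\rangle=-\frac12\int_0^R\!\!\int_0^{2\pi}
(v\wedge\partial_\theta v)\,\partial_r\xi\,d\theta\,dr.
\end{equation}

\subsection{Circle-valued Sobolev maps}

Let $u,w\in W^{1,1}(\Om;\Suno)$ and $\psi\in W^{1,1}(\Om;\R)$. Differentiating
$|u|^2=1$ gives the first of the following identities, and the other two follow
from it:
\begin{equation}\label{eq:rules}
\nabla u=iu\,j(u),\qquad j(uw)=j(u)+j(w),\qquad j(e^{i\psi})=\nabla\psi.
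\end{equation}
In the same way, an absolutely continuous loop $f:[0,2\pi]\to\Suno$ satisfies
$f(\theta)=f(0)\exp(i\int_0^\theta f\wedge f')$. Thus its degree
$\deg f=\frac1{2\pi}\int_0^{2\pi}f\wedge f'\,d\theta$ is an integer. For
Lipschitz $\varphi:\Suno\to\Suno$ the map $\varphi\big(\frac{x-a}{|x-a|}\big)$
is of class $W^{1,1}$ on every disc, and \eqref{eq:polar} yields
\begin{equation}\label{eq:vortex}
\Det\nabla\Big[\varphi\Big(\frac{x-a}{|x-a|}\Big)\Big]
=\pi(\deg\varphi)\,\delta_a.
\end{equation}

The two lemmas below are known, at least on regular domains; see \cite{JS,BMP}
for the first and \cite{De,BM} for the second.

\begin{Lemma}[\textbf{Quantization}]\label{lem:atoms}
Let $u\in W^{1,1}(\Om;\Suno)$, and assume that $\mu:=\Det\nabla u$ is a finite
Radon measure. Then $\mu=\pi\sum_{m=1}^Nd_m\delta_{x_m}$ for finitely many
distinct $x_m\in\Om$ and $d_m\in\Z\setminus\{0\}$.
\end{Lemma}

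\begin{proof}
Let $B_R(a)\subset\Om$. For a.e. $r\in(0,R)$ the restriction of $u$ to
$\partial B_r(a)$ is an absolutely continuous loop, of degree $d(r)\in\Z$. Given
$g\in C^\infty_c(0,R)$, use $\xi(x):=\int_{|x-a|}^\infty g(r)\,dr$ in
\eqref{eq:polar}. By Fubini's theorem,
\[
\int_0^Rg(r)\,\mu(B_r(a))\,dr=\int_\Om\xi\,d\mu=\pi\int_0^Rg(r)\,d(r)\,dr.
\]
Hence $\mu(B_r(a))\in\pi\Z$ for a.e. $r\in(0,R)$. Letting $r\to0$ we find
$\mu(\{a\})\in\pi\Z$ for every $a\in\Om$, so $\mu$ has finitely many atoms.

If $a$ is not an atom, choose $B_{2s}(a)\subset\Om$ with
$|\mu|(B_{2s}(a))<\pi$. For each $b\in B_s(a)$ we then have $\mu(B_r(b))=0$ for
a.e. $r<s$. So the convolution of $\mu$ with any radial mollifier supported in
$B_s$ vanishes on $B_s(a)$, and $\mu=0$ in $B_s(a)$.
\end{proof}

\begin{Lemma}[\textbf{Smoothing the phase}]\label{lem:smooth}
Let $w\in W^{1,1}(\Om;\Suno)$ satisfy $\Det\nabla w=0$, and let $\sigma>0$. Then
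there is $\psi\in W^{1,1}(\Om;\R)$ with $\|\psi\|_{W^{1,1}}<\sigma$ and
$we^{i\psi}\in C^\infty(\Om;\Suno)$.
\end{Lemma}

\begin{proof}
Take a locally finite partition of unity $(\zeta_h)_{h\ge1}$ on $\Om$, with
$\zeta_h\in C^\infty_c(D_h)$ and $D_h\subset\Om$ open discs. Since
$\curl j(w)=0$, the Poincar\'e lemma gives $\phi_h\in W^{1,1}_{\rm loc}(D_h)$
with $\nabla\phi_h=j(w)$. By \eqref{eq:rules} we have $\nabla(we^{-i\phi_h})=0$,
so after adding a constant to $\phi_h$ we may assume $w=e^{i\phi_h}$ in $D_h$.
By mollification choose $f_h\in C^\infty(D_h)$ with
$\|\zeta_h(f_h-\phi_h)\|_{W^{1,1}}<2^{-h}\sigma$, and set
$\psi:=\sum_h\zeta_h(f_h-\phi_h)$. In $D_l$ we have
$we^{i\psi}=e^{i(\phi_l+\psi)}$ and
\[
\phi_l+\psi=\sum_h\zeta_h\,(f_h+\phi_l-\phi_h).
\]
This function is smooth, because $\phi_l-\phi_h$ has zero gradient, and hence is
constant, on the convex set $D_l\cap D_h$.
\end{proof}

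\section{Circle-valued Sobolev maps: proof of Theorem \ref{teo:main}}
\label{sec:proof}

We prove the two inequalities in \eqref{eq:main} separately.

\begin{Proposition}[\textbf{Lower bound}]\label{prop:lower}
Let $v_k\in C^1(\Om;\R^2)\cap BV(\Om;\R^2)$ converge strictly to
$u\in W^{1,1}(\Om;\Suno)$, with $\liminf_k\A(v_k;\Om)<+\infty$. Then
$\Det\nabla u$ is a finite Radon measure, and
\[
\liminf_{k\to\infty}\A(v_k;\Om)\ge
\int_\Om\sqrt{1+|\nabla u|^2}\,dx+|\Det\nabla u|(\Om).
\]
\end{Proposition}

\begin{proof}
Let $w_k$ be as in Lemma \ref{lem:proj}. Since $|w_k-u|\le2$, Lemma
\ref{lem:key} gives $\int_\Om|w_k-u||\nabla w_k|\,dx\to0$, and dominated
convergence gives $\int_\Om|w_k-u||\nabla u|\,dx\to0$. By \eqref{eq:BN},
\begin{equation}\label{eq:conv}
(1,\nabla w_k,\det\nabla w_k)\longrightarrow M:=(1,\nabla u,\Det\nabla u)
\qquad\text{in }\mathcal D'(\Om;\R^6).
\end{equation}
The $L^1$-norm of the left-hand side is $\A(w_k;\Om)\le\A(v_k;\Om)$. Hence $M$
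is a measure with $|M|(\Om)\le\liminf_k\A(v_k;\Om)$. By Lemma \ref{lem:atoms}
its last component is concentrated on a finite set, so that
$|M|(\Om)=\int_\Om\sqrt{1+|\nabla u|^2}\,dx+|\Det\nabla u|(\Om)$.
\end{proof}

From now on $\eta:[0,+\infty)\to[0,1]$ is a fixed smooth nondecreasing function,
with $\eta=0$ on $[0,\frac12]$ and $\eta=1$ on $[1,+\infty)$.

\begin{Proposition}[\textbf{Upper bound}]\label{prop:upper}
Let $u\in W^{1,1}(\Om;\Suno)$, with
$\Det\nabla u=\pi\sum_{m=1}^Nd_m\delta_{x_m}$ as in Lemma \ref{lem:atoms}. Then
there are $v_k\in C^\infty(\Om;\R^2)\cap W^{1,1}(\Om;\R^2)$ such that
\begin{equation}\label{eq:recovery}
v_k\to u\ \text{ in }W^{1,1}(\Om;\R^2),\qquad
\limsup_{k\to\infty}\int_\Om|\det\nabla v_k|\,dx\le\pi\sum_{m=1}^N|d_m|.
\end{equation}
\end{Proposition}

\begin{proof}
Define $U\in W^{1,1}(\Om;\Suno)$ by
\[
U(x):=\prod_{m=1}^N\Big(\frac{x-x_m}{|x-x_m|}\Big)^{d_m},\qquad\text{so that}
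\qquad j(U)=\sum_{m=1}^Nd_m\frac{(x-x_m)^\perp}{|x-x_m|^2}.
\]
By \eqref{eq:rules} and \eqref{eq:vortex}, $\Det\nabla(u/U)=0$. Lemma
\ref{lem:smooth} provides $\psi_k\to0$ in $W^{1,1}(\Om)$ such that
\[
u_k:=e^{i\psi_k}u=Ug_k,\qquad g_k\in C^\infty(\Om;\Suno).
\]
Since $|u_k-u|\le|\psi_k|$ and
$|\nabla u_k-\nabla u|\le|e^{i\psi_k}-1||\nabla u|+|\nabla\psi_k|$, we have
$u_k\to u$ in $W^{1,1}$.

Fix $\eps_0>0$ so that the closed discs $\overline B_{\eps_0}(x_m)$ are disjoint
and contained in $\Om$. For $\eps<\eps_0$ put
$\rho_\eps(x):=\prod_m\eta(|x-x_m|/\eps)$. The map $\rho_\eps u_k$ is smooth in
$\Om$. It converges to $u_k$ in $W^{1,1}$ as $\eps\to0$, because
$\rho_\eps\to1$ boundedly a.e. and
$\|\nabla\rho_\eps\|_{L^1}\le2\pi N\eps$.

Away from the points $x_m$ we can write locally $u_k=e^{i\Theta}$, with $\Theta$
smooth and $\nabla\Theta=j(u_k)$. Consequently
\[
\det\nabla(\rho_\eps u_k)=\rho_\eps\,\nabla\rho_\eps\wedge j(u_k),
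\]
which vanishes outside the discs $B_\eps(x_m)$. In $B_{\eps_0}(x_m)$, with
$r=|x-x_m|$, we have $|j(u_k)|=|j(U)+j(g_k)|\le|d_m|/r+C_k$ for some constant
$C_k$. As $\int_0^\eps\rho_\eps\,\partial_r\rho_\eps\,dr=\frac12$, we get
\[
\int_{B_\eps(x_m)}|\det\nabla(\rho_\eps u_k)|\,dx
\le2\pi\int_0^\eps\rho_\eps\,\partial_r\rho_\eps\,\big(|d_m|+C_kr\big)\,dr
\le\pi\big(|d_m|+C_k\eps\big).
\]
It remains to take $v_k:=\rho_{\eps_k}u_k$, with $\eps_k$ so small that
$C_k\eps_k\le1/k$ and $\|v_k-u_k\|_{W^{1,1}}\le1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main} and Corollary \ref{cor:vortex}]
Proposition \ref{prop:lower} gives the ``only if'' part and, with Lemma
\ref{lem:atoms}, the inequality $\ge$ in \eqref{eq:main}. Conversely, let
$\Det\nabla u$ be a finite measure. By Lemma \ref{lem:atoms}, Proposition
\ref{prop:upper} applies. The sequence in \eqref{eq:recovery} converges strictly
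to $u$, and
\[
\A(v_k;\Om)\le\int_\Om\sqrt{1+|\nabla u|^2}\,dx+\|\nabla v_k-\nabla u\|_{L^1}
+\int_\Om|\det\nabla v_k|\,dx.
\]
Letting $k\to\infty$ proves the inequality $\le$. The corollary follows from
\eqref{eq:vortex}.
\end{proof}

\begin{Remark}[\textbf{Total variation of the Jacobian}]
The convergence \eqref{eq:conv} does not use the bound on the areas. With Lemma
\ref{lem:proj} it gives
$\liminf_k\int_\Om|\det\nabla v_k|\,dx\ge|\Det\nabla u|(\Om)$ for every
admissible sequence. By \eqref{eq:recovery}, the relaxation of
$\int_\Om|\det\nabla v|\,dx$ at $u$ therefore equals $|\Det\nabla u|(\Om)$, in
both the strict and the strong $W^{1,1}$ convergence. This is
\cite[Theorem 4.3]{BCS}.
\end{Remark}

\section{Symmetric junction maps: proof of Theorem \ref{teo:junction}}
\label{sec:junction}

Up to a reflection of the target, the vertices are ordered counterclockwise.
Indices are taken modulo $n$, so that
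$|Q|=\frac12\sum_m\alpha_m\wedge\alpha_{m+1}$. Let $R_m$ be the radius of
$B_\ell$ at angle $2\pi m/n$, and let $\lambda_m$ be the length measure on
$R_m$. Then $|Du|=L\sum_m\lambda_m$. We write $e_\theta:=x^\perp/|x|$.

\begin{proof}[Lower bound]
Let $(v_k)$ be admissible for $\Abar_{BV}(u;B_\ell)$, and let $w_k$ be as in
Lemma \ref{lem:proj}. The open sectors
\[
\Sigma_m:=\{0<r<\ell,\ |\theta-2\pi m/n|<3\pi/(2n)\}
\]
cover $B_\ell\setminus\{0\}$. Fix $m$. Since
$|Du|(B_\ell\cap\partial\Sigma_m)=0$, semicontinuity on $\Sigma_m$ and on
$B_\ell\setminus\overline\Sigma_m$ shows that
$\int_{\Sigma_m}|\nabla w_k|\,dx\to|Du|(\Sigma_m)$.

In $\Sigma_m$ the map $u$ takes only the values $\alpha_m$ and $\alpha_{m+1}$.
Rotations of the target preserve $\wedge$, so we may assume that $u=(f,c)$ in
$\Sigma_m$, with $c$ constant. Write $w_k=(f_k,g_k)$. By Minkowski's inequality,
\[
\Big(\int_{\Sigma_m}|\nabla f_k|\,dx\Big)^2
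+\Big(\int_{\Sigma_m}|\nabla g_k|\,dx\Big)^2
\le\Big(\int_{\Sigma_m}|\nabla w_k|\,dx\Big)^2.
\]
Moreover
$\liminf_k\int_{\Sigma_m}|\nabla f_k|\,dx\ge|Df|(\Sigma_m)=|Du|(\Sigma_m)$.
Hence $\nabla g_k\to0$ in $L^1(\Sigma_m)$, and
\[
j(w_k)=2f_k\nabla g_k-\nabla(f_kg_k)\longrightarrow
-c\,Df=(\alpha_m\wedge\alpha_{m+1})\,e_\theta\,\lambda_m
\qquad\text{in }\mathcal D'(\Sigma_m;\R^2).
\]
By a partition of unity,
$j(w_k)\to\sum_m(\alpha_m\wedge\alpha_{m+1})\,e_\theta\,\lambda_m$ in
$\mathcal D'(B_\ell\setminus\{0\};\R^2)$.

Let $s\in(0,\ell)$, and take $\xi\in C_c^\infty(B_s)$ with $0\le\xi\le1$ and
$\xi=1$ near $0$. By \eqref{eq:Det},
\[
\A(v_k;B_s)\ge\int_{B_s}\xi\det\nabla w_k\,dx\longrightarrow
-\frac12\sum_m(\alpha_m\wedge\alpha_{m+1})\int\partial_r\xi\,d\lambda_m=|Q|.
\]
On the annulus $B_\ell\setminus\overline B_s$, semicontinuity of the total
variation of $(1,\nabla v_k)$ gives
\[
\liminf_{k\to\infty}\A(v_k;B_\ell\setminus\overline B_s)
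\ge\pi(\ell^2-s^2)+nL(\ell-s).
\]
Add the two estimates and let $s\to0$.
\end{proof}

\begin{proof}[Upper bound]
We smooth $u$ in the angular variable, as in \cite{Ca}, and cut off at the
origin. For $\eps<\min\{\ell,\pi/n\}$, let $\gamma_\eps(\theta)$ be the
convolution of $u=u(\theta)$ with a nonnegative mollifier supported in
$(-\eps,\eps)$. This loop runs once, monotonically and counterclockwise, along
$\partial Q$. Thus $\int_0^{2\pi}|\gamma_\eps'|\,d\theta=nL$ and
$\frac12\int_0^{2\pi}|\gamma_\eps\wedge\gamma_\eps'|\,d\theta=|Q|$. The smooth
maps $v_\eps:=\eta(r/\eps)\gamma_\eps(\theta)$ converge to $u$ in $L^1$, and
\begin{align*}
\int_{B_\ell}|\nabla v_\eps|\,dx&\le\int_0^\ell\!\!\int_0^{2\pi}
\big(r|\partial_rv_\eps|+|\partial_\theta v_\eps|\big)\,d\theta\,dr
\le2\pi\eps+nL\ell,\\
\int_{B_\ell}|\det\nabla v_\eps|\,dx&=\int_0^\ell\!\!\int_0^{2\pi}
|\partial_rv_\eps\wedge\partial_\theta v_\eps|\,d\theta\,dr=|Q|.
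\end{align*}
Since $|Du|(B_\ell)=nL\ell$, the convergence is strict, and
$\A(v_\eps;B_\ell)\le\pi\ell^2+nL\ell+|Q|+2\pi\eps$.
\end{proof}

\end{document}
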